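\documentclass[reqno, 11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}[1]{\overline{#1}}
\numberwithin{equation}{section}

\title{A short proof of the Beilinson--Bloch conjecture for some cubic threefolds over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broe proved the Beilinson--Bloch conjecture for the generic fiber of any Lefschetz pencil on a smooth cubic fourfold over a finite field. We give a direct proof, valid in every characteristic, by computing the two sides of the conjecture separately. The rank of the Chow group is read off from the localization sequence, and the order of vanishing of the $L$-function from an Euler product. The two numbers agree by the Tate conjecture for cubic fourfolds, which is also an input to the original proof. The argument uses no finite-dimensional motives, motivic homology, Abel--Jacobi maps, or vanishing cycles.
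\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a smooth projective variety $W$ over a global field $K$, write $\CH^i(W)_0$ for the space of homologically trivial classes in its rational Chow group of codimension $i$. Beilinson \cite{Bei87} and Bloch \cite{Blo84} conjectured that
\begin{gather}\label{eqBB}
    \dim_\Q \CH^i(W)_0 = \ord_{s=i} L(H^{2i-1}(W_{\ol{K}}, \Q_\ell), s)
\end{gather}
for $0 \le i \le \dim W$. The case $i = 1$ is the rank part of the Birch and Swinnerton-Dyer conjecture for the Picard variety of $W$.

When $K$ is a function field, one can study \eqref{eqBB} through a model of $W$ over the field of constants. For $i = 1$ this idea goes back to Tate \cite{Tat65} and Artin--Tate \cite{Tat66}, and Geisser \cite{Gei21} carried it out for $W$ of any dimension. In higher codimension it was developed by Jannsen \cite{Jan90} and Broe \cite{Bro25a}. Broe then obtained the following theorem \cite[Theorem 1.1]{Bro25b}, to whose statement we have added the common value of the two sides.

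\begin{thm}[Theorem \ref{thmMain}]\label{thmIntro}
    Let $Y_\eta$ be the generic fiber of a Lefschetz pencil $f: Y \to \PP^1_{\F_q}$ on a smooth cubic fourfold $X$ over $\F_q$, and let $\Delta$ be the base locus of the pencil. Then $Y_\eta$ satisfies \eqref{eqBB} for all $i$. Both sides are zero if $i \neq 2$, and for $i = 2$ both are equal to
    \begin{gather*}
        \dim_\Q \CH^2(X) + \dim_\Q \CH^1(\Delta) - 2.
    \end{gather*}
\end{thm}

The proof in \cite{Bro25b}, which is the only earlier one we know of, applies a general criterion for \eqref{eqBB} from \cite{Bro25a}. That criterion rests on an analysis of the Leray spectral sequence and of the weight filtration on \'etale homology. Its hypotheses are checked by proving Jannsen's generalized Tate--Beilinson conjecture for the closed fibers of $f$, using motivic homology and the theory of finite-dimensional motives.

We show that both steps can be omitted. The reason is that \emph{the rational class group of every fiber of $f$, including the singular ones, is spanned by the hyperplane class}. All surfaces contained in fibers therefore span a single line in $\CH^2(Y)$, and this determines $\CH^2(Y_\eta)$. Counting points on the fibers gives a parallel statement for the $L$-function. The outcome is the pair of formulas
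\begin{gather}\label{eqTwoFormulas}
\begin{aligned}
    \dim_\Q \CH^2(Y_\eta)_0 &= \dim_\Q \CH^2(Y) - 2,\\
    \ord_{s=2} L(H^3(Y_{\ol{\eta}}, \Q_\ell), s) &= -\ord_{s=2} \zeta(Y, s) - 2.
\end{aligned}
\end{gather}
To compare their right-hand sides we use the Tate conjecture for cubic fourfolds (\cite{Cha13}, \cite{Mad15}, \cite{AKPW25}), which we quote from the literature just as \cite{Bro25b} does. This input cannot be avoided (remark \ref{remConverse}). Everything else that we quote is standard, and no result of \cite{Bro25a} or \cite{Bro25b} is used.

The method is that of Artin--Tate for a fibered surface \cite[Section 4]{Tat66}, moved to codimension two, and the first line of \eqref{eqTwoFormulas} is an analogue of the Shioda--Tate formula \cite{Shi72}. Cycles on cubic fourfolds were studied through families of hyperplane sections by Zucker \cite{Zuc77}, Charles--Pirutka \cite{CP15}, and Sacc\`a \cite{Sac23}. We treat the singular fibers by projection from the node, a classical construction \cite{CG72} that also appears in Broe's proof. The second line of \eqref{eqTwoFormulas} can alternatively be extracted from \cite[Proposition 7.1]{Bro25b}, where the $L$-function is computed with vanishing cycles in order to apply the theorem. Our contribution is the observation that the first line has an independent elementary proof, so that the two computations together prove the theorem.

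\subsection*{Structure of the paper}
Section 2 proves two known lemmas on the Chow groups of smooth cubics. Section 3 restates the Tate conjecture for a cubic fourfold in terms of its zeta function. Section 4 establishes \eqref{eqTwoFormulas} and deduces theorem \ref{thmIntro}.

\subsection*{Notation and conventions}
Throughout, $k = \F_q$ is a finite field of any characteristic, and $\ell \nmid q$ is a prime. We fix an embedding $\ol{\Q}_\ell \to \mathbb{C}$. Chow groups have rational coefficients, so by a norm argument they inject under algebraic extension of the base field. We use the localization sequence \cite[Proposition 1.8]{Ful98} freely. The hyperplane class, and any pullback of it, is written $h$.

For a closed point $x$ of a $k$-scheme of finite type, $q_x$ is the cardinality of the residue field $k(x)$. The geometric Frobenius elements of $k$ and $k(x)$ are $\Frob_q$ and $\Frob_x$. For $Z$ of finite type over $k$, we put $\zeta(Z, s) = \prod_x (1 - q_x^{-s})^{-1}$, the product being over the closed points of $Z$, and
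\begin{gather*}
    r(Z) = \dim_\Q \CH_2(Z), \qquad a(Z) = -\ord_{s=2} \zeta(Z, s).
\end{gather*}

\section{Preliminaries on algebraic cycles}

We will use the Lefschetz theorems in the following form.

\begin{prop}[{\cite[Expos\'e XI, Section 1]{SGA7}, \cite[Corollaire XII.3.7]{SGA2}}]\label{propLefschetz}
    Let $W$ be a smooth projective hypersurface of dimension $n \ge 2$ over a field $E$. For $0 \le i \le 2n$ with $i \neq n$, the group $H^i(W_{\ol{E}}, \Q_\ell)$ is zero if $i$ is odd, and is $\Q_\ell(-i/2) \cdot h^{i/2}$ if $i$ is even. If $n \ge 3$, then $\CH^1(W) = \Q h$.
\end{prop}

\begin{lem}\label{lemZeroCycles}
    If $W$ is a smooth cubic hypersurface of dimension $\ge 2$ over a field $E$, then $\deg: \CH_0(W) \to \Q$ is an isomorphism.
\end{lem}
\begin{proof}
    We may take $E$ algebraically closed. Then $W$ contains a smooth cubic surface, and hence a line $\Lambda$. Let $w \in W(E)$ be a point off $\Lambda$. The plane spanned by $w$ and $\Lambda$ either lies in $W$, or meets $W$ in the union of $\Lambda$ and a conic through $w$. In both cases $w$ lies on a line or a smooth conic in $W$ which meets $\Lambda$. So all points of $W$ are rationally equivalent.
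\end{proof}

The next lemma is an instance of the decomposition of the diagonal of Bloch--Srinivas \cite{BS83}; see \cite[Lemma 5.1]{FV23} for a more general statement. Over a finite field the proof is short, so we include it.

\begin{lem}\label{lemNondeg}
    For a smooth cubic fourfold $X$ over $k$, the intersection form on $\CH^2(X)$ is nondegenerate.
\end{lem}
\begin{proof}
    Write $p_1, p_2$ for the projections from a product. Let $\delta \in \CH_4(X \times X)$ be the class of the diagonal, and let $o \in \CH_0(X)$ have degree one. By lemma \ref{lemZeroCycles} over the field $k(X)$, the class $\delta - p_2^* o$ vanishes on the generic fiber of $p_1$. It is therefore supported on $D \times X$ for some divisor $D \subset X$. By \cite[Theorem 4.1]{dJ96}, applied to the components of $D$, there is a smooth projective $k$-scheme $D'$ of pure dimension three and a morphism $j: D' \to X$ with image $D$. Pushforward along a proper surjection is surjective on rational Chow groups, so
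    \begin{gather*}
        \delta = p_2^* o + (j \times \id)_* \Gamma \quad \text{for some } \Gamma \in \CH_4(D' \times X).
    \end{gather*}
    Let $z \in \CH^2(X)$ be numerically trivial. Multiply this identity by $p_2^* z$ and apply $p_{1*}$. Since $o \cdot z = 0$, we get $z = j_* w$, where $w = p_{1*}(\Gamma \cdot p_2^* z) \in \CH^1(D')$. For each curve $c \subset D'$, the projection formula gives
    \begin{gather*}
        \deg(w \cdot c) = \deg\big(z \cdot p_{2*}(\Gamma \cdot p_1^* c)\big) = 0.
    \end{gather*}
    Thus the divisor class $w$ is numerically trivial. It stays so over $\ol{k}$, since it has equal degrees on Galois conjugate curves. A nonzero multiple of a numerically trivial divisor lies in $\Pic^0$ \cite[Th\'eor\`eme XIII.4.6]{SGA6}, and $\Pic^0(D'_{\ol{k}})$ is a torsion group because $k$ is finite. Hence $w = 0$, and so $z = 0$.
\end{proof}

\section{The Tate conjecture for cubic fourfolds}

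Let $X$ be a smooth cubic fourfold over $k$, and put $H = H^4(X_{\ol{k}}, \Q_\ell(2))$. The three references below treat characteristic $\ge 5$, odd characteristic, and characteristic two, respectively.

\begin{thm}[{\cite[Corollary 6]{Cha13}, \cite[Theorem 5.14]{Mad15}, \cite[Theorem 4.9]{AKPW25}}]\label{thmTate}
    The image of the cycle class map $\CH^2(X) \otimes_\Q \Q_\ell \to H$ is the subspace fixed by $\Frob_q$.
\end{thm}

The passage to the zeta function is linear algebra, as in \cite[Theorem 2.9]{Tat94}.

\begin{prop}\label{propPole}
    We have $r(X) = a(X)$. In particular, $r(X)$ is finite.
\end{prop}
\begin{proof}
    By the trace formula and proposition \ref{propLefschetz},
    \begin{gather*}
        \zeta(X, s)^{-1} = \det(1 - q^{2-s} \Frob_q \mid H) \prod_{j \in \{0, 1, 3, 4\}} (1 - q^{j-s}),
    \end{gather*}
    so $a(X)$ is the algebraic multiplicity of $1$ as an eigenvalue of $\Frob_q$ on $H$.

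    If $z_1, \dots, z_n \in \CH^2(X)$ are linearly independent, then lemma \ref{lemNondeg} provides $z'_1, \dots, z'_n \in \CH^2(X)$ such that $(\deg(z_i \cdot z'_j))$ is the identity matrix. The classes of the $z_i$ in $H$ are therefore independent over $\Q_\ell$. It follows that the image $A \subseteq H$ of $\CH^2(X) \otimes_\Q \Q_\ell$ has dimension $r(X)$, and that the cup product is nondegenerate on $A$. We obtain a decomposition $H = A \oplus A^\perp$ which is stable under $\Frob_q$. On $A$ the action is trivial, and theorem \ref{thmTate} says precisely that $1$ is not an eigenvalue on $A^\perp$. Hence $a(X) = \dim A = r(X)$.
\end{proof}

\section{Lefschetz pencils of cubic fourfolds}

Fix a Lefschetz pencil on the smooth cubic fourfold $X \subset \PP^5_k$, in the sense of \cite[XVII.2.2]{SGA7}. Thus the base locus $\Delta$ is a smooth cubic surface, and the blowup $Y$ of $X$ along $\Delta$ has a morphism $f: Y \to \PP^1_k$ whose fibers are the hyperplane sections in the pencil. The generic fiber $Y_\eta$ is smooth. Each singular geometric fiber has exactly one singular point, which is a node, meaning that its projectivized tangent cone is a smooth quadric surface.

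We first examine the singular fibers, and then compute each side of \eqref{eqBB}.

\begin{lem}\label{lemNodal}
    Let $F$ be a cubic threefold over a finite extension $\kappa$ of $k$, such that $F_{\ol{\kappa}}$ is smooth apart from one node. Then $\CH_2(F)$ is spanned by $h \cap [F]$, and $a(F) = 1$.
\end{lem}
\begin{proof}
    The node is fixed by the Galois group, so it is $\kappa$-rational, and we may take it to be $[1:0:0:0:0]$. Then $F$ has an equation
    \begin{gather*}
        x_0 \, g_2(x_1, \dots, x_4) + g_3(x_1, \dots, x_4) = 0,
    \end{gather*}
    where $g_i$ is a form of degree $i$ and the quadric $Q = \{g_2 = 0\} \subset \PP^3_\kappa$ is smooth. Let $y$ be a geometric point of $C = \{g_2 = g_3 = 0\} \subset \PP^3_\kappa$. We have $dg_2(y) \neq 0$, and a relation $c \, dg_2(y) + dg_3(y) = 0$ would make $[c : y]$ a second singular point of $F$. So $C$ is a smooth complete intersection curve, and in particular is geometrically irreducible.

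    The divisor $R = F \cap \{g_2 = 0\}$ is the cone over $C$, an irreducible surface. Solving the equation of $F$ for $x_0$ shows that
    \begin{gather*}
        F - R \cong \PP^3_\kappa - Q.
    \end{gather*}
    Since $[Q]$ spans $\CH_2(\PP^3_\kappa)$, we have $\CH_2(F - R) = 0$. Hence $\CH_2(F)$ is spanned by $[R] = 2h \cap [F]$.

    The complement of the vertex in $R$ is a line bundle over $C$, so the same decomposition gives
    \begin{gather*}
        \zeta(F, s) = \frac{\zeta(\PP^3_\kappa, s)}{\zeta(Q, s)} \cdot \frac{\zeta(C, s-1)}{1 - |\kappa|^{-s}}.
    \end{gather*}
    Each of the three zeta functions on the right has a simple pole at $s = 2$. Thus $a(F) = 1$.
\end{proof}

\subsection{The Chow group}

\begin{prop}\label{propChow}
    We have $\dim_\Q \CH^2(Y_\eta)_0 = r(Y) - 2$.
\end{prop}
\begin{proof}
    Localization gives an exact sequence
    \begin{gather*}
        \bigoplus_x \CH_2(Y_x) \to \CH^2(Y) \to \CH^2(Y_\eta) \to 0,
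    \end{gather*}
    with $x$ running over the closed points of $\PP^1_k$. By proposition \ref{propLefschetz} and lemma \ref{lemNodal}, the image of $\CH_2(Y_x)$ is spanned by $h \cdot [Y_x] = \deg(x) \, h \cdot [Y_\infty]$. The class $h \cdot [Y_\infty]$ is nonzero, as its product with $h^2$ has degree three. So $\CH^2(Y_\eta)$ has dimension $r(Y) - 1$.

    By proposition \ref{propLefschetz}, $H^4(Y_{\ol{\eta}}, \Q_\ell(2))$ is spanned by $h^2$. Therefore $\CH^2(Y_\eta)_0$ is the kernel of the nonzero linear form $z \mapsto \deg(h \cdot z)$ on $\CH^2(Y_\eta)$, and it has dimension $r(Y) - 2$.
\end{proof}

\subsection{The $L$-function}
Put $V = H^3(Y_{\ol{\eta}}, \Q_\ell)$. For a closed point $x$ of $\PP^1_k$ with inertia group $I_x$, let
\begin{gather*}
    P_x(s) = \det(1 - q_x^{-s} \Frob_x \mid V^{I_x}),
\end{gather*}
so that $L(V, s) = \prod_x P_x(s)^{-1}$. We will not need to know the factors at the places of bad reduction. The following general bound shows that they satisfy $P_x(2) \neq 0$.

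\begin{prop}[{\cite[Th\'eor\`eme 1.6]{Del74}, \cite[Lemme 1.8.1]{Del80}}]\label{propWeights}
    Let $W$ be a smooth projective variety over $K = k(t)$, and let $x$ be a closed point of $\PP^1_k$. Every eigenvalue of $\Frob_x$ on $H^i(W_{\ol{K}}, \Q_\ell)^{I_x}$ has absolute value at most $q_x^{i/2}$.
\end{prop}

\begin{prop}\label{propL}
    We have $\ord_{s=2} L(V, s) = a(Y) - 2$.
\end{prop}
\begin{proof}
    For each closed point $x$ of $\PP^1_k$, set
    \begin{gather*}
        u_x(s) = \frac{\zeta(Y_x, s)}{\zeta(\PP^3_{k(x)}, s) \, P_x(s)}.
    \end{gather*}
    If $Y_x$ is smooth, then $V^{I_x} \cong H^3(Y_{\ol{x}}, \Q_\ell)$ by smooth proper base change, and the trace formula and proposition \ref{propLefschetz} give $u_x = 1$. For the finitely many other $x$, lemma \ref{lemNodal} and proposition \ref{propWeights} show that $u_x$ has neither a zero nor a pole at $s = 2$. Multiplying over all $x$, we find
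    \begin{gather*}
        \frac{\zeta(Y, s) \, L(V, s)}{\zeta(\PP^1_k \times \PP^3_k, s)} = \prod_{Y_x \text{ singular}} u_x(s).
    \end{gather*}
    This holds when the real part of $s$ is large, and hence as an identity of rational functions of $q^{-s}$. Taking orders at $s = 2$ gives $\ord_{s=2} L(V, s) = a(Y) - a(\PP^1_k \times \PP^3_k)$. Finally, $a(\PP^1_k \times \PP^3_k) = 2$, because $\PP^1_k \times \PP^3_k$ is a disjoint union of affine spaces of which exactly two have dimension two.
\end{proof}

\subsection{The Beilinson--Bloch conjecture}
Let $\rho = \dim_\Q \CH^1(\Delta)$.

\begin{thm}\label{thmMain}
    For $W = Y_\eta$, both sides of \eqref{eqBB} are zero if $i \neq 2$, and both are equal to $r(X) + \rho - 2$ if $i = 2$.
\end{thm}
\begin{proof}
    Let $i \in \{0, 1, 3\}$. By proposition \ref{propLefschetz} and lemma \ref{lemZeroCycles}, $\CH^i(Y_\eta)$ is spanned by $h^i$, which is nonzero in cohomology. So $\CH^i(Y_\eta)_0 = 0$. Also $H^{2i-1}(Y_{\ol{\eta}}, \Q_\ell) = 0$, so the $L$-function is $1$.

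    Now let $i = 2$. The blowup formula \cite[Theorem 3.3 and Proposition 6.7]{Ful98} and a count of points give
    \begin{gather*}
        \CH^2(Y) \cong \CH^2(X) \oplus \CH^1(\Delta), \qquad \zeta(Y, s) = \zeta(X, s) \, \zeta(\Delta, s-1).
    \end{gather*}
    The cubic surface $\Delta_{\ol{k}}$ is a plane blown up in six points, so $H^2(\Delta_{\ol{k}}, \Q_\ell(1)) \cong \CH^1(\Delta_{\ol{k}}) \otimes_\Q \Q_\ell$. On this space $\Frob_q$ has finite order, and by Galois descent its fixed subspace has dimension $\rho$. Hence $\zeta(\Delta, s)$ has a pole of order $\rho$ at $s = 1$. Propositions \ref{propChow} and \ref{propL} now read
    \begin{gather}\label{eqFinal}
        \dim_\Q \CH^2(Y_\eta)_0 = r(X) + \rho - 2, \qquad \ord_{s=2} L(V, s) = a(X) + \rho - 2,
    \end{gather}
    and $r(X) = a(X)$ by proposition \ref{propPole}.
\end{proof}

\begin{rem}\label{remConverse}
    Neither \eqref{eqFinal} nor the decomposition $H = A \oplus A^\perp$ in the proof of proposition \ref{propPole} depends on theorem \ref{thmTate}. Together they show that $\ord_{s=2} L(V, s) - \dim_\Q \CH^2(Y_\eta)_0$ is the multiplicity of $1$ as an eigenvalue of $\Frob_q$ on $A^\perp$. Consequently any proof of \eqref{eqBB} for $Y_\eta$ must either use the Tate conjecture for $X$ or reprove it.
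\end{rem}

\begin{thebibliography}{AKPW25}

\bibitem[AKPW25]{AKPW25}
A. Auel, A. Kulkarni, J. Petok, and J. Weinbaum, \emph{A census of cubic fourfolds over $\F_2$}, Math. Comp. \textbf{94} (2025). arXiv:2306.09908.

\bibitem[Bei87]{Bei87}
A. Beilinson, \emph{Height pairing between algebraic cycles}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[Blo84]{Blo84}
S. Bloch, \emph{Algebraic cycles and values of $L$-functions}, J. Reine Angew. Math. \textbf{350} (1984), 94--108.

\bibitem[BS83]{BS83}
S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[Bro25a]{Bro25a}
M. Broe, \emph{On the Beilinson--Bloch conjecture over function fields}, 2025. arXiv:2505.00696.

\bibitem[Bro25b]{Bro25b}
M. Broe, \emph{The Beilinson--Bloch conjecture for some non-isotrivial varieties over global function fields}, 2025. arXiv:2509.03602.

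\bibitem[Cha13]{Cha13}
F. Charles, \emph{The Tate conjecture for K3 surfaces over finite fields}, Invent. Math. \textbf{194} (2013), 119--145.

\bibitem[CP15]{CP15}
F. Charles and A. Pirutka, \emph{La conjecture de Tate enti\`ere pour les cubiques de dimension quatre}, Compos. Math. \textbf{151} (2015), 253--264.

\bibitem[CG72]{CG72}
C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem[dJ96]{dJ96}
A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Del74]{Del74}
P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[Del80]{Del80}
P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[FV23]{FV23}
L. Fu and C. Vial, \emph{Cubic fourfolds, Kuznetsov components, and Chow motives}, Doc. Math. \textbf{28} (2023).

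\bibitem[Ful98]{Ful98}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gei21]{Gei21}
T. Geisser, \emph{Tate's conjecture and the Tate--Shafarevich group over global function fields}, J. Inst. Math. Jussieu \textbf{20} (2021), 1001--1022.

\bibitem[Jan90]{Jan90}
U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[Mad15]{Mad15}
K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. \textbf{201} (2015), 625--668. Numbering as in arXiv:1301.6326.

\bibitem[Sac23]{Sac23}
G. Sacc\`a, \emph{Birational geometry of the intermediate Jacobian fibration of a cubic fourfold}, with an appendix by C. Voisin, Geom. Topol. \textbf{27} (2023). arXiv:2002.01420.

\bibitem[SGA2]{SGA2}
A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

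\bibitem[SGA6]{SGA6}
P. Berthelot, A. Grothendieck, and L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem[SGA7]{SGA7}
P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Shi72]{Shi72}
T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\bibitem[Tat65]{Tat65}
J. Tate, \emph{Algebraic cycles and poles of zeta functions}, in: Arithmetical algebraic geometry, Harper \& Row, 1965, 93--110.

\bibitem[Tat66]{Tat66}
J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, Exp. 306 (1966), 415--440.

\bibitem[Tat94]{Tat94}
J. Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 71--83.

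\bibitem[Zuc77]{Zuc77}
S. Zucker, \emph{The Hodge conjecture for cubic fourfolds}, Compos. Math. \textbf{34} (1977), 199--209.

\end{thebibliography}

\end{document}
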